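# A short proof of Sznitman's signed isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman gave an explicit formula that builds a Gaussian free field on a cable system from another free field and independent random interlacements. We prove his theorem, without his bound on the Green function, by applying the reflection principle on finitely many edges. The proof works directly on the infinite graph. It uses no loop soups, no strong Markov property of the field and no limiting procedure. We also give a short independent proof of his application, $0<h_*<\sqrt{2u_*}$ on regular trees.

## 1. The theorem

Consider a connected, locally finite, transient graph with edge weights $c_e>0$. Its cable system $\widetilde E$ is obtained by replacing each edge $e$ with a segment of length $1/(2c_e)$. A subset of $\widetilde E$ is *bounded* if it lies in finitely many edges. The *clusters* of a continuous function $w$ on $\widetilde E$ are the connected components of $\{w\ne0\}$. They are open and depend only on $|w|$, and $w$ has constant sign on each.

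Let $\varphi$ be the Gaussian free field on $\widetilde E$. Let $\ell$ be the local time field of independent random interlacements at level $u>0$. Put
$$a=\sqrt{2u},\qquad R=\sqrt{\varphi^2+2\ell},\qquad \mathcal I=\{\ell>0\},$$
and let $J$ be the union of the clusters of $R$ that meet $\mathcal I$.

**Theorem 1.** *Assume that almost surely all components of $\{\varphi>0\}$ are bounded. Then*
$$\eta=\begin{cases}a-R&\text{on }\overline J,\\ a+\varphi&\text{off }\overline J\end{cases}$$
*is continuous, equals $a$ on $\partial J$, and is a Gaussian free field on $\widetilde E$.*

If $\eta_z>a$, then $z\notin\overline J$, so $\ell_z=0$ and $\varphi_z=\eta_z-a$. Hence
$$\{\eta\in a+B\}\subseteq\{\varphi\in B\}\setminus\mathcal I\qquad\text{for all }B\subseteq(0,\infty).$$
Restricted to the vertices, this is the coupling of [S16, Corollary 2.5].

### Previous proofs

Theorem 1 is the main theorem of Sznitman [S16, Theorem 2.4]. He also assumes that the Green function is bounded on the diagonal, or a slightly weaker condition. His proof starts from the unsigned isomorphism (Lemma 3 below). It then applies the strong Markov property of the field to two different two-parameter families of random compact sets. Passing to the limit requires a hitting lemma for $\mathcal I$ and estimates of boundary terms.

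Drewitz, Prévost and Rodriguez [DPR] removed the assumption on the Green function. They first prove the identity on finite graphs from Lupu's loop-soup coupling [L], following Lupu, Sabot and Tarrès [LST]. They then approximate both the field and the interlacements by their finite-volume versions, and identify the limit using the law of the capacity of a cluster. They also allow killing, and show that the identity is equivalent to that capacity law. We do not treat those extensions.

### What is new

The contribution is the proof. Flipping the sign of a bounded cluster is a local operation, and locally $a+\varphi$ obeys the same rules as $\varphi$. So the bounded clusters of $a+\varphi$ have independent fair signs. Its unbounded clusters are positive by hypothesis. The field $a-\eta$ has the same description, so only the absolute values need to be compared. This replaces all the approximation arguments of [S16] and [DPR].

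The ingredients have the following sources.

- For the centered field, independence of the signs is due to Lupu [L]. Its connection with the reflection principle and the Edwards–Sokal coupling is well known [LW, LST, W]. Here we apply reflection to the shifted field in infinite volume.
- Lemma 3 is due to Sznitman [S12] on graphs and to Lupu [L] on cables, and descends from [EKMRS]. We include the classical Laplace transform computation, so that no isomorphism theorem is assumed.

## 2. The two fields

We use only the following standard descriptions; see [L, Sections 2 and 6], [S16, Section 1] and [WP]. Let $P_x$ be the law of Brownian motion on $\widetilde E$, with local times $L^z_t$. Its Green function $g(x,z)=E_xL^z_\infty$ is the covariance of the continuous centered Gaussian field $\varphi$.

**(G)** Let $C$ be a finite set of vertices. Given the values $t_y$ of $\varphi$ at the other vertices, its values $(t_x)_{x\in C}$ have density proportional to
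$$\prod_{e=xy\text{ meeting }C}e^{-c_e(t_x-t_y)^2/2}.$$
Given all vertex values, the restrictions of $\varphi$ to the edges are independent bridges of Brownian motion with variance $2$ per unit length.

We may declare finitely many additional points to be vertices, giving each new edge the weight $1/(2\cdot\text{length})$. This changes neither $\widetilde E$ nor $\varphi$, and (G) holds for the subdivided graph.

**(I1)** For a finite set $Z\subset\widetilde E$, the vector $(\ell_z)_{z\in Z}$ has the law of the total local times of a Poisson cloud of paths with intensity $u\sum_x\mu(x)P_x$. Here $\mu$ is the equilibrium measure of the vertices of a large ball containing $Z$. It satisfies $\sum_x\mu(x)g(x,z)=1$ for $z\in Z$.

**(I2)** The field $\ell$ is continuous, and all components of $\mathcal I$ are unbounded.

To speak of the signs of clusters, fix a dense sequence in $\widetilde E$ and *label* each cluster by the first term it contains. Two points lie in the same cluster exactly when the function has no zero on one of the countably many arcs joining them. A cluster is bounded exactly when it contains finitely many vertices. So the events concerning clusters below are measurable.

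## 3. Proof of Theorem 1

The two lemmas do not use the hypothesis of the theorem.

**Lemma 2 (signs).** *Let $b\in\mathbb R$ and $\psi=b+\varphi$. Given $|\psi|$, the signs of $\psi$ on its bounded clusters are independent and fair.*

*Proof. Step 1: a symmetry.* Fix a finite set $C$ of vertices. Call an edge *inner* if both its ends are in $C$, and a *boundary edge* if exactly one is. Let $A_C$ be the event that $\psi$ has a zero on every boundary edge. On $A_C$, define $T_C\psi$ as follows:

- on each inner edge, negate $\psi$;
- on each boundary edge, start from the end outside $C$ and negate $\psi$ after its first zero;
- leave $\psi$ unchanged elsewhere.

Then $T_C\psi$ is continuous and $|T_C\psi|=|\psi|$. The values at the vertices of $C$ are negated, and those at all other vertices are unchanged. We claim that $T_C$ preserves the law of $\psi$ restricted to $A_C$.

Let $W_e^{s,t}$ be $e^{-c_e(s-t)^2/2}$ times the law of the bridge from $s$ to $t$ along $e$. Thus $\int W_e^{s,t}\,dt$ is a constant multiple of the law of Brownian motion started at $s$.

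Condition on $\psi$ at the vertices outside $C$ and on the edges not meeting $C$. Description (G) is unchanged by adding a constant, so it applies to $\psi$. The conditional law of $\psi$ on the remaining edges is therefore proportional to
$$\int_{\mathbb R^C}\ \bigotimes_{e=xy\text{ meeting }C}W_e^{t_x,t_y}\ \prod_{x\in C}dt_x,\qquad\text{where }t_y=\psi_y\text{ for }y\notin C.\tag{1}$$

On an inner edge, negation sends $W_e^{s,t}$ to $W_e^{-s,-t}$. On a boundary edge, the outer value $s$ is fixed and we restrict to paths having a zero. By the reflection principle, negation after the first zero preserves the Brownian law on such paths. It also negates the endpoint. So it sends the restriction of $W_e^{s,t}$ to that of $W_e^{s,-t}$, for almost every $t$.

Thus, on $A_C$, applying $T_C$ to (1) amounts to substituting $-t_x$ for $t_x$ for all $x\in C$. This preserves Lebesgue measure, which proves the claim.

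*Step 2: independence.* Random signs are independent and fair exactly when every nonempty finite product of them has mean zero. Fix a nonempty finite set $Z$ of terms of the dense sequence; there are countably many such sets. Let $\Omega_Z$ be the event that every point of $Z$ is the label of a bounded cluster. It suffices to show that
$$\mathbb E\Big[F(|\psi|)\prod_{z\in Z}\operatorname{sgn}\psi_z\,;\ \Omega_Z\Big]=0\tag{2}$$
for every bounded measurable $F$.

Declare the points of $Z$ to be vertices, and fix $z_0\in Z$. Split $\Omega_Z$ into countably many events according to the finite set $C$ of vertices in the cluster of $z_0$. Different labels lie in different clusters, so $C\cap Z=\{z_0\}$.

The event indexed by $C$ is determined by $|\psi|$. It is contained in $A_C$, since a boundary edge without a zero would add another vertex to the cluster. So $T_C$ preserves this event and $F(|\psi|)$, while it negates exactly one factor of the product. By Step 1, the event contributes zero to (2). ∎

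**Lemma 3 (absolute values).** *$R$ has the law of $|a+\varphi|$.*

*Proof.* Fix a finite set $Z\subset\widetilde E$ and $v\in[0,\infty)^Z$. Write $\langle\cdot,\cdot\rangle$ for the scalar product on $\mathbb R^Z$. Put $\Lambda_t=\sum_{z\in Z}v_zL_t^z$ and $f(x)=E_xe^{-\Lambda_\infty}$. Take expectations in
$$1-e^{-\Lambda_\infty}=\int_0^\infty e^{-(\Lambda_\infty-\Lambda_t)}\,d\Lambda_t .$$
The Markov property of Brownian motion gives Kac's identity
$$1-f(x)=\sum_{z\in Z}g(x,z)v_zf(z).\tag{3}$$
By the exponential formula for Poisson processes, (3) and (I1),
$$\mathbb E\,e^{-\langle v,\ell\rangle}=\exp\Big(-u\sum_x\mu(x)(1-f(x))\Big)=e^{-u\langle v,f\rangle}.$$

By (3), tilting the Gaussian vector $(\varphi_z)_{z\in Z}$ by $e^{a\langle vf,\varphi\rangle}$ shifts it by $a(1-f)$. The normalizing constant is $e^{u\langle vf,1-f\rangle}$, since $a^2=2u$. Hence
$$\begin{aligned}
\mathbb E\,e^{-\frac12\langle v,(\varphi+a)^2\rangle}
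&=\mathbb E\,e^{-\frac12\langle v,(\varphi+af)^2\rangle+a\langle vf,\varphi\rangle-u\langle vf,1-f\rangle}\\
&=e^{-u\langle v,f\rangle}\,\mathbb E\,e^{-\frac12\langle v,\varphi^2\rangle}
=\mathbb E\,e^{-\frac12\langle v,R^2\rangle}.
\end{aligned}$$
These Laplace transforms determine the laws. ∎

**Proof of Theorem 1.** The set $J$ is a union of clusters of $R$, and all clusters are open. So $R=\varphi=0$ on $\partial J$, and $\eta=a$ there. The field $\chi=a-\eta$ therefore equals $R$ on $J$ and $-\varphi$ off $J$. Since $\ell=0$ off $J$, we have $|\chi|=R$.

By hypothesis and symmetry, all clusters of $\varphi$ are bounded. The clusters of $R$ are thus of two kinds.

- A cluster that meets $\mathcal I$ is unbounded by (I2), and $\chi=R>0$ on it.
- A cluster that misses $\mathcal I$ is a cluster of $\varphi$, because $R=|\varphi|$ on it and $R\ge|\varphi|$ everywhere. It is therefore bounded, and $\chi=-\varphi$ on it.

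In particular $\chi$ is continuous on each cluster of $R$. It is continuous at the zeros of $R$ because $|\chi|=R$.

For a continuous function $r\ge0$, let $S_r$ be the law of the function with absolute value $r$ that is positive on the unbounded clusters and has independent fair signs on the bounded ones.

Condition on $(|\varphi|,\ell)$, which determines $R$. By Lemma 2 with $b=0$ and the independence of $\varphi$ and $\ell$, the clusters of $\varphi$ have independent fair signs. So **given $R$, the field $\chi$ has law $S_R$.**

Now let $\psi=a+\varphi$. Since $\{\psi<0\}\subseteq\{\varphi<0\}$, every unbounded cluster of $\psi$ is positive. So by Lemma 2 with $b=a$, **given $|\psi|$, the field $\psi$ has law $S_{|\psi|}$.**

By Lemma 3, $R$ and $|\psi|$ have the same law. Hence so do $\chi$ and $\psi$. Therefore $\eta=a-\chi$ has the law of $-\varphi$, which is a Gaussian free field. ∎

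## 4. The application to regular trees

Sznitman used Theorem 1 to bound an eigenvalue that governs level-set percolation on a tree. He noted that he knew no direct derivation of this bound [S16, Remark 4.4]; see also [S19]. We give one by translating the kernel. This section is independent of the previous ones.

Consider the $(d+1)$-regular tree with unit weights, where $d\ge2$. Its Green function is $\sigma^2d^{-\operatorname{dist}(x,y)}$ with $\sigma^2=d/(d^2-1)$. The free field on the vertices can therefore be generated from an $N(0,\sigma^2)$ value at a root by
$$\varphi_y=\varphi_{\operatorname{parent}(y)}/d+\xi_y,\tag{4}$$
with independent $N(0,1/d)$ variables $\xi_y$. Along a ray, the field is a stationary Markov chain $(Y_n)$. Write $\rho$ for its stationary density and $q$ for its transition density. With $\beta=(d-1)^2/d$, set
$$K(s,t)=d\sqrt{\frac{\rho(s)}{\rho(t)}}\;q(s,t)=\frac{d^{3/2}}{\sqrt{2\pi}}\exp\Big(-\frac{(s-t)^2}{2}-\frac{\beta(s^2+t^2)}{4}\Big).$$

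Let $K_h$ be the operator with this kernel on $L^2([h,\infty),dt)$, and let $\lambda_h$ be its norm. Conjugation by $\sqrt\rho$ shows that this is the $\lambda_h$ of [S16].

Let $h_*$ be the infimum of the levels $h$ at which $\{\varphi\ge h\}$ almost surely has only finite components. The critical level $u_*$ for the vacant set of interlacements satisfies $de^{-\beta u_*}=1$ [T]. Write $\overline\Phi$ for the standard Gaussian tail function.

**Theorem 4.**

1. *The function $h\mapsto\lambda_h$ is continuous and strictly decreasing, and $d\,\overline\Phi(h\sqrt\beta)<\lambda_h<d$.*
2. *The function $h\mapsto e^{\beta h^2/2}\lambda_h$ is strictly decreasing.*
3. *$\lambda_{h_*}=1$.*

*Consequently, define $h_\Delta$ and $h_\square>0$ by $d\,\overline\Phi(h_\Delta\sqrt\beta)=1$ and $\lambda_0e^{-\beta h_\square^2/2}=1$. Then*
$$0\le h_\Delta<h_*<h_\square<\sqrt{2u_*}.$$

*Proof.* (1) The kernel $K$ is positive, symmetric and square integrable. So $\lambda_h$ is continuous and tends to $0$ as $h\to\infty$. By compactness, $|\langle f,K_hf\rangle|$ attains its maximum $\lambda_h$ over unit vectors. Replacing a maximizer by its absolute value gives a unit eigenfunction $f_h\ge0$ with eigenvalue $\lambda_h$.

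For $h'<h$, extend $f_h$ by zero. The function $K_{h'}f_h$ equals $\lambda_hf_h$ on $[h,\infty)$ and is positive on $[h',h)$. Hence $\lambda_{h'}>\lambda_h$.

A Markov operator is a contraction on $L^2$ of its stationary law. So $\lambda_h\le d$, and the inequality is strict by strict monotonicity. The test function $\sqrt\rho$ gives
$$\lambda_h\ge d\,\mathbb P(Y_1\ge h\mid Y_0\ge h)>d\,\mathbb P(h/d+\xi\ge h)=d\,\overline\Phi(h\sqrt\beta).$$

(2) For $\delta>0$ and $s,t>h$,
$$K(s+\delta,t+\delta)=K(s,t)\,e^{-\beta\delta(s+t+\delta)/2}<K(s,t)\,e^{-\beta((h+\delta)^2-h^2)/2}.$$
Integrating against $f_{h+\delta}(s+\delta)f_{h+\delta}(t+\delta)$ gives
$$\lambda_{h+\delta}<\lambda_h\,e^{-\beta((h+\delta)^2-h^2)/2}.$$

(3) The expected number of vertices at distance $n\ge1$ that are joined to a given vertex in $\{\varphi\ge h\}$ is
$$(1+1/d)\,\langle\sqrt\rho,K_h^n\sqrt\rho\,\rangle\le2\lambda_h^n .$$
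So there is no percolation when $\lambda_h<1$.

Suppose that $\lambda_h>1$. By truncating $f_h$, choose a bounded, compactly supported unit vector $f\ge0$ with $\theta=\langle f,K_hf\rangle>1$. Put
$$m_n=d^n\,\mathbb P(Y_1,\dots,Y_n\ge h\mid Y_0=h)=\rho(h)^{-1/2}\langle K(h,\cdot),K_h^{n-1}\sqrt\rho\,\rangle.$$
Both $K(h,\cdot)$ and $\sqrt\rho$ dominate a positive multiple of $f$. By the spectral theorem and Jensen's inequality, there is therefore $c>0$ such that
$$m_{2k+1}\ge c\,\langle f,K_h^{2k}f\rangle\ge c\,\theta^{2k}\qquad\text{for all }k.$$
Fix $n$ with $m_n>1$.

Work in a $d$-ary subtree descending from the root. Call a vertex $y$ that is $n$ generations below $x$ an *offspring* of $x$ if recursion (4), restarted from the value $h$ at $x$, stays at least $h$ along the path to $y$. Starting from the root, this defines a Galton–Watson process with mean $m_n>1$, independent of the value at the root.

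With positive probability, this process survives and the root value is at least $h$. Since (4) is increasing in the starting value, the root then lies in an infinite component of $\{\varphi\ge h\}$.

By (1), $\lambda_0>d/2\ge1$, and $\lambda_h$ takes the value $1$ exactly once. We have just shown that it does so at $h_*$.

Finally, $h_\Delta\ge0$ because $d\ge2$, and $h_\Delta<h_*$ because $\lambda_{h_\Delta}>1$. Parts (2) and (3) give $e^{\beta h_*^2/2}<\lambda_0<d=e^{\beta u_*}$, which is $h_*<h_\square<\sqrt{2u_*}$. ∎

## References

[DPR] A. Drewitz, A. Prévost, P.-F. Rodriguez, *Cluster capacity functionals and isomorphism theorems for Gaussian free fields*, Probab. Theory Related Fields 183 (2022). arXiv:2101.05800.

[EKMRS] N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen, Z. Shi, *A Ray–Knight theorem for symmetric Markov processes*, Ann. Probab. 28 (2000).

[L] T. Lupu, *From loop clusters and random interlacements to the free field*, Ann. Probab. 44 (2016). arXiv:1402.0298.

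[LST] T. Lupu, C. Sabot, P. Tarrès, *Inverting the coupling of the signed Gaussian free field with a loop-soup*, Electron. J. Probab. 24 (2019). arXiv:1701.01092.

[LW] T. Lupu, W. Werner, *A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field*, Electron. Commun. Probab. 21 (2016).

[S12] A.-S. Sznitman, *An isomorphism theorem for random interlacements*, Electron. Commun. Probab. 17 (2012). arXiv:1111.4818.

[S16] A.-S. Sznitman, *Coupling and an application to level-set percolation of the Gaussian free field*, Electron. J. Probab. 21 (2016). arXiv:1509.02251.

[S19] A.-S. Sznitman, *On coupling and "vacant set level set" percolation*, Electron. Commun. Probab. 24 (2019). arXiv:1807.10719.

[T] A. Teixeira, *Interlacement percolation on transient weighted graphs*, Electron. J. Probab. 14 (2009), 1604–1628.

[W] W. Werner, *A switching identity for cable-graph loop soups and Gaussian free fields*, arXiv:2502.06754.

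[WP] W. Werner, E. Powell, *Lecture notes on the Gaussian free field*, Cours Spécialisés 28, Société Mathématique de France, 2021.
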